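# Conceptual completeness for higher topoi, with or without points

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Grothendieck topos with enough points is known to be the category of ultrasheaves on its virtual ultracategory of points. We extend this theorem in two directions. For an ∞-topos with enough points, the space-valued ultrasheaves on its points form exactly its Postnikov completion. If points are allowed to be Boolean-valued, the same holds for every ∞-topos. In particular, every Grothendieck topos can be reconstructed, with no hypothesis on its points.

The main theorem of Saadia [Saa], found independently in [Ham] and [GMT], recovers a topos from its points and the ultra-arrows between them. It has two restrictions: sheaves take values in sets, and the topos must have enough points. This paper removes both.

To an ∞-topos $\mathcal X$ we attach a *virtual ultra-∞-category* $\mathfrak{pt}(\mathcal X)$. It records the points of $\mathcal X$, the spaces of ultra-arrows, and their coherent composition. We say that $\mathcal X$ has *enough points* if its points detect effective epimorphisms.

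**Theorem A.** *Let $\mathcal X$ be an ∞-topos with enough points. The evaluation functor*
$$\mathsf{ev}:\mathcal X\longrightarrow \mathfrak{sh}(\mathfrak{pt}(\mathcal X))$$
*identifies the ∞-category of ultrasheaves with the Postnikov completion of $\mathcal X$. In particular, it is an equivalence on $n$-truncated objects for every $n$.*

The case $n=0$ is the theorem of [Saa]. The completion cannot be avoided: an ∞-topos and its Postnikov completion have the same virtual ultra-∞-category, and $\mathsf{ev}$ can fail to be an equivalence for a hypercomplete ∞-topos with a conservative point (Example 5.3).

Replacing power sets by arbitrary complete Boolean algebras gives a variant $\mathfrak{pt}^{\mathrm{Bool}}(\mathcal X)$, for which no hypothesis is needed.

**Theorem B.** *For every ∞-topos $\mathcal X$, the evaluation functor*
$$\mathsf{ev}:\mathcal X\longrightarrow \mathfrak{sh}(\mathfrak{pt}^{\mathrm{Bool}}(\mathcal X))$$
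*identifies its target with the Postnikov completion of $\mathcal X$. In particular, every Grothendieck topos is equivalent to the category of set-valued ultrasheaves on its Boolean-valued points.*

### Similar works

The closest higher-categorical result is due to Mair and Ye [MY, Theorem 8.8]. They recover the Postnikov-complete sheaves on a bounded positively coherent ∞-category from its condensed ∞-category of models. Theorem A needs no coherence and uses ultraconvergence instead of a condensed structure; we do not compare the two formalisms. Postnikov completion plays a similar role in Haine's descent theorem for compact Hausdorff spaces [Hai].

The papers [SY] and [ST] develop virtual ultracategories further at the level of sets. Our test spaces are close in spirit to the "walking arrows" of [ST]. Theorem 4.2 is a higher version of the density of locales in 1-topoi, presented by Yuksel [Yuk] and related to [JT]. To our knowledge, Theorem B is new even for 1-topoi.

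## Introduction

### 0.1. Ultra-arrows as spaces

Barr [Bar] described topological spaces by the convergence of ultrafilters. Makkai [Mak] and Lurie [Lur] recovered a coherent theory from the ultraproducts of its models. Virtual ultracategories unify these results through *ultra-arrows*: an ultra-arrow from a point $x$ to a $\mu$-family of points $(y_s)_{s\in S}$ is a natural transformation $x^*\to\int_{s:\mu}y_s^*$.

Such an ultra-arrow is the same as a geometric morphism out of a small topological space, obtained from the discrete set $S$ by adding a limit for $\mu$. Composable ultra-arrows are likewise morphisms out of spaces with several strata. We can therefore encode the whole structure as a sheaf on a category of test spaces. This takes care of all higher coherences at once.

### 0.2. Boolean-valued points

A test space is determined by a chain of Boolean homomorphisms between power sets. The same recipe applies to arbitrary complete Boolean algebras and then produces locales. Points become Boolean-valued models, and ultraproducts become Boolean ultraproducts, as in [Man]. Every ∞-topos has enough points in this sense. We prove Theorems A and B by a single argument.

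### 0.3. The reconstruction theorem

We argue by induction on the truncation level. The theorem at level $n-1$, applied to slices, gives full faithfulness at level $n$. Proper base change then gives the theorem for locales at level $n$. This step is modelled on the compactness argument in [Saa, Theorem 2.11]. Finally, we pass from locales to all ∞-topoi by gluing a locale to a net of its étale neighbourhoods. This step replaces the topological groupoids of [BM] used in [Saa].

### Structure of the paper

Section 1 introduces the test locales and Section 2 defines ultrasheaves. Sections 3 and 4 contain the two main steps of the proof, which are assembled in Section 5. Section 6 shows that, for ordinary points, only ultra-arrows and their composites are needed, and makes the comparison with [Saa].

### Conventions

We work in ZFC with universes, and take large limits in a larger universe. We write $\mathcal X_{\le n}$ for the $n$-truncated objects of $\mathcal X$. The *Postnikov completion* $\widehat{\mathcal X}=\lim_n\mathcal X_{\le n}$ is an ∞-topos with the same truncated objects. Every geometric morphism from a Postnikov complete ∞-topos to $\mathcal X$ factors uniquely through it [SAG, §A.7.2].

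We identify a locale $L$ with its ∞-topos $\mathrm{Sh}(L)$ of sheaves of spaces. This embedding is fully faithful and preserves limits [HTT, §6.4.5]. Given $f:L\to\mathcal X$ and $F\in\mathcal X$, we write $\Gamma(L,F)$ for the global sections of $f^*F$. Limits indexed by locales are taken along inverse images. *Lex* means finite-limit-preserving.

A locale is *Boolean* if its frame is a complete Boolean algebra. Every open cover of a Boolean locale has a disjoint refinement. We use the following standard facts.

**(F1)** The totalization of a cosimplicial diagram of $n$-truncated objects is a finite limit, so it commutes with lex functors.

**(F2)** Call a family of geometric morphisms into $\mathcal X$ *separating* if every monomorphism inverted by all of them is an equivalence. Equivalently, the family detects effective epimorphisms. Applying this to iterated diagonals, it detects equivalences between truncated objects. A separating class contains a separating set: choose one member for each proper subobject of each generator.

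**(F3)** Every ∞-topos admits a separating morphism from a Boolean locale [SAG, §A.4].

**(F4)** For an accessible lex functor $\Phi:\mathcal V\to\mathcal K$ between ∞-topoi, the triples $(A,N,A\to\Phi N)$ form an ∞-topos $\mathrm{Gl}(\Phi)$, with open part $\mathcal V$ and closed complement $\mathcal K$. Every open–closed decomposition has this form, with $\Phi=i^*j_*$ [HA, §A.8]. A geometric morphism $\mathrm{Gl}(\Phi)\to\mathcal X$ consists of $x:\mathcal K\to\mathcal X$, $y:\mathcal V\to\mathcal X$ and a natural transformation $x^*\to\Phi y^*$.

**(F5)** If $S$ is compact Hausdorff and $K\subseteq L\times S$ is a closed sublocale, then $K\to L$ is proper. That is, direct image along it, and along each of its pullbacks, satisfies base change [HTT, §§7.3.1–7.3.2, Corollary 7.3.4.11].

## 1. Ultrachains

**1.1. Construction.** Let $K,L$ be locales and let $\varphi:\mathcal O(L)\to\mathcal O(K)$ preserve finite meets. We write $K\sqcup_\varphi L$ for the locale whose opens are the pairs $(v,w)$ with $v\le\varphi(w)$. It contains $L$ as an open with closed complement $K$. Its gluing functor $\varphi_\sharp$ sends $N\in\mathrm{Sh}(L)$ to the sheafification of
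$$v\longmapsto \operatorname*{colim}_{w\,:\,v\le\varphi(w)}N(w).$$

**1.2. Lemma.** *Let $\xi:K\to M$ and $\lambda:L\to M$ be maps of locales, and put $\varphi=\xi^*\lambda_*$ on opens. Then $\varphi_\sharp\simeq\xi^*\lambda_*$ on sheaves. In particular, $\mathrm{Gl}(\xi^*\lambda_*)$ is a locale.*

*Proof.* The sheaf $\xi^*\lambda_*N$ is the sheafification of $v\mapsto\operatorname{colim}_{v\le\xi^*m}N(\lambda^*m)$. The map $m\mapsto\lambda^*m$ from the filter $\{m:v\le\xi^*m\}$ to the filter $\{w:v\le\varphi(w)\}$ is coinitial, since $\lambda^*\lambda_*w\le w$. ∎

**1.3. Definition.** Let $T_0,\dots,T_k$ be Boolean locales and let $\varphi_i:\mathcal O(T_i)\to\mathcal O(T_{i-1})$ be Boolean homomorphisms, not necessarily complete. The associated *ultrachain* is the locale $T$ whose opens are the tuples $(v_0,\dots,v_k)$ with $v_{i-1}\le\varphi_i(v_i)$. The $T_i$ are its *strata*. We call $T$ *discrete* if all its strata are discrete.

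By (F4), restriction to the strata is jointly conservative on $\mathrm{Sh}(T)$.

**1.4. Example.** An ultrafilter $\mu$ on $S$ is a homomorphism $2^S\to2$. It defines an ultrachain $\{*\}\sqcup_\mu S$, whose gluing functor is the ultraproduct $\int_\mu$. By (F4), a geometric morphism from this ultrachain to $\mathcal X$ is an ultra-arrow $x^*\to\int_{s:\mu}y_s^*$. For a general homomorphism $\varphi$, we regard $\varphi_\sharp$ as a Boolean ultraproduct and $x^*\to\varphi_\sharp y^*$ as a Boolean ultra-arrow.

**1.5. Lemma.** *Let $T$ be an ultrachain with strata $T_0,\dots,T_k$.*

1. *Every open of $T$ is an ultrachain, discrete if $T$ is.*
2. *If $Y$ is Boolean and $\psi:\mathcal O(Y)\to\mathcal O(T)$ is a homomorphism of bounded lattices, then $T\sqcup_\psi Y$ is an ultrachain with strata $T_0,\dots,T_k,Y$.*
3. *$\mathrm{Sh}(T)$ is Postnikov complete.*

*Proof.* (1) The open $(v_0,\dots,v_k)$ has strata $v_i$ and homomorphisms $w\mapsto\varphi_i(w)\wedge v_{i-1}$.

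(2) The components $\psi_i$ of $\psi$ are Boolean homomorphisms with $\psi_{i-1}(b)\le\varphi_i\psi_i(b)$. Applying this to $\neg b$ gives equality. So $T\sqcup_\psi Y$ is obtained by appending $\psi_k$ to the chain.

(3) We show by induction that $T$ has homotopy dimension $\le k$, meaning that every $k$-connective sheaf $F$ has a section. For $k=0$, use disjoint refinements. For $k>0$, write $T=T_0\sqcup_\varphi V$, so that
$$\Gamma(T,F)=\Gamma(T_0,F)\times_{\Gamma(T_0,\varphi_\sharp(F|_V))}\Gamma(V,F).$$
By (1), the induction hypothesis and [HTT, Lemma 7.2.1.7], the space $\Gamma(W,F)$ is connected for every open $W\subseteq V$. Hence $\varphi_\sharp(F|_V)$ is connected, and so is its space of sections over $T_0$. Both factors are nonempty, so the fibre product is nonempty.

By (1), $T$ is then locally of homotopy dimension $\le k$. This implies Postnikov completeness [HTT, Proposition 7.2.1.10]; see also [AB]. ∎

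## 2. Ultrasheaves

Until Section 6, $\mathfrak B$ denotes either the class of discrete locales (for Theorem A) or the class of all Boolean locales (for Theorem B). Let $\mathsf{Ch}$ be the full subcategory of locales on the ultrachains with strata in $\mathfrak B$. We give it the topology of open covers.

**2.1. Definition.** A *point* of $\mathcal X$ is a geometric morphism $Y\to\mathcal X$ with $Y\in\mathfrak B$. A *class of points* is a collection of points closed under equivalence, small coproducts, and restriction along maps $Y'\to Y$ in $\mathfrak B$.

In the discrete case, this amounts to a class of ordinary points closed under equivalence. Since opens of Boolean locales are complemented, a point of $K\sqcup_\varphi L$ is the coproduct of a point of $K$ and a point of $L$.

**2.2. Definition.** For a class of points $\mathcal P$, let $\mathfrak{pt}(\mathcal X;\mathcal P)$ be the sheaf on $\mathsf{Ch}$ whose value at $T$ is the space of geometric morphisms $T\to\mathcal X$ sending every point of $T$ into $\mathcal P$. It suffices to check this condition on the strata of $T$. We omit $\mathcal P$ when it contains all points. In the Boolean case, this is the sheaf denoted $\mathfrak{pt}^{\mathrm{Bool}}(\mathcal X)$ above.

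**2.3. Definition.** The ∞-category of *ultrasheaves* on a sheaf $\mathcal N$ over $\mathsf{Ch}$ is
$$\mathfrak{sh}(\mathcal N)=\lim_{T\to\mathcal N}\mathrm{Sh}(T).$$
We abbreviate $\mathfrak{sh}(\mathfrak{pt}(\mathcal X;\mathcal P))$ to $\mathfrak{sh}(\mathcal X;\mathcal P)$. The *evaluation functor* $\mathsf{ev}:\mathcal X\to\mathfrak{sh}(\mathcal X;\mathcal P)$ is $F\mapsto(f^*F)_{f:T\to\mathcal X}$.

Thus an ultrasheaf $A$ gives a sheaf $A_x$ for every point $x$, a map $A_x\to\varphi_\sharp A_y$ for every ultra-arrow, and coherences indexed by longer chains. Finite limits, small colimits and truncations of ultrasheaves are computed componentwise. Since $\mathrm{Sh}(-)$ satisfies descent for open covers, $\mathfrak{sh}$ takes colimits of sheaves to limits.

**2.4. Lemma.** *Let $\mathbb S$ be a full subcategory of locales, or of locales over $\mathcal X$, closed under opens and equipped with open covers. For $L\in\mathbb S$ and $G\in\mathrm{Sh}(L)$, let $\underline G$ be the sheaf $L'\mapsto\Gamma(L',G)$ on $\mathbb S_{/L}$. Then $\underline G\simeq\operatorname{colim}_{v\to G}\underline v$, where $v$ ranges over the opens of $L$.*

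*Proof.* Restriction to the opens of an object $L'$ preserves colimits of sheaves, because $L'$ has the same covers in both sites. These restrictions are jointly conservative, and they send $\underline G$ to the inverse image of $G$. The claim now follows from $G\simeq\operatorname{colim}_{v\to G}v$. ∎

**2.5. Lemma.**

1. *For a map of sheaves $\mathcal N'\to\mathcal N$, we have $\mathfrak{sh}(\mathcal N')\simeq\lim_{T\to\mathcal N}\mathfrak{sh}(\mathcal N'\times_{\mathcal N}T)$.*
2. *For $F\in\mathcal X$, let $\mathcal P_F$ be the class of points of $\mathcal X_{/F}$ lying over $\mathcal P$. Then $\mathfrak{sh}(\mathcal X_{/F};\mathcal P_F)\simeq\mathfrak{sh}(\mathcal X;\mathcal P)_{/\mathsf{ev}F}$, compatibly with evaluation. If $\mathcal P$ is separating, so is $\mathcal P_F$.*

*Proof.* (1) follows from $\mathcal N=\operatorname{colim}_{T\to\mathcal N}T$ and universality of colimits.

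(2) The pullback of $\mathfrak{pt}(\mathcal X_{/F};\mathcal P_F)$ to $f:T\to\mathcal X$ is $\underline{f^*F}$. By Lemma 2.4 and descent, its ultrasheaves form $\lim_{v\to f^*F}\mathrm{Sh}(v)\simeq\mathrm{Sh}(T)_{/f^*F}$. Now apply (1).

Let $G'\subsetneq G$ be a proper subobject over $F$. For some $p\in\mathcal P$, there is a section of $p^*G$ over an open $v$ that does not lie in $p^*G'$. Its image in $p^*F$ lifts $p|_v$ to a point of $\mathcal X_{/F}$, and this point does not invert $G'\to G$. ∎

We will prove the following statement by induction on $n\ge-2$.

> **R($n$).** For every ∞-topos $\mathcal X$ and every separating class of points $\mathcal P$, the functor $\mathsf{ev}:\mathcal X_{\le n}\to\mathfrak{sh}(\mathcal X;\mathcal P)_{\le n}$ is an equivalence.

**2.6. Lemma.** *Assume* R($n-1$), *and let $\mathcal P$ be separating.*

1. *If $F\in\mathcal X_{\le n}$ and $A\to\mathsf{ev}F$ is an $(n-1)$-truncated map of ultrasheaves, then $A$ is in the image of $\mathcal X_{\le n}$.*
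2. *$\mathsf{ev}$ is fully faithful on $\mathcal X_{\le n}$.*

*Proof.* By Lemma 2.5(2) and R($n-1$) for $\mathcal X_{/F}$, evaluation identifies the $(n-1)$-truncated objects over $F$ with those over $\mathsf{ev}F$. This gives (1).

For (2), after slicing it suffices to compare $\mathrm{Map}(1,F)$ with $\mathrm{Map}(1,\mathsf{ev}F)$. A section of an $n$-truncated object is an $(n-1)$-truncated map. So $\mathrm{Map}(1,F)$ is the space of $(n-1)$-truncated objects $G\to F$ with $G$ terminal, and likewise for $\mathsf{ev}F$. By (F2), $G$ is terminal if and only if $\mathsf{ev}G$ is. ∎

## 3. The localic case

**3.1. Proposition.** *Assume* R($n-1$). *For a locale $L$ and a separating class of points $\mathcal P$, the functor $\mathsf{ev}:\mathrm{Sh}(L)_{\le n}\to\mathfrak{sh}(L;\mathcal P)_{\le n}$ is an equivalence.*

*Proof.* For a separating point $p:Y\to L$ in $\mathcal P$, let $\langle p\rangle$ be the class of points that factor through $p$. By (F2) and closure under coproducts, $\mathfrak{pt}(L;\mathcal P)$ is the directed union of the sheaves $\mathfrak{pt}(L;\langle p\rangle)$. We may therefore assume that $\mathcal P=\langle p\rangle$.

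Let $A$ be an $n$-truncated ultrasheaf and put $M=A_p\in\mathrm{Sh}(Y)$. By Lemma 2.6, it suffices to find an $(n-1)$-truncated map $A\to\mathsf{ev}F$ with $F\in\mathrm{Sh}(L)_{\le n}$.

*Step 1: the locale of convergent ultrafilters.* Let $S$ be the Stone space of $B=\mathcal O(Y)$, with basic clopens $[b]$. Let $j:Y\to S$ be given by $j^*[b]=b$, so that $j_*b=[b]$. Maps of locales $\tilde\psi:T\to S$ correspond to bounded lattice homomorphisms $\psi:B\to\mathcal O(T)$. Lemma 1.2 gives $\psi_\sharp\simeq\tilde\psi^*j_*$.

Let $K\subseteq L\times S$ be the closed complement of $\bigvee_{w\in\mathcal O(L)}w\times[\neg p^*w]$, with projection $\pi:K\to L$. A pair $(f,\psi):T\to L\times S$ factors through $K$ exactly when
$$f^*w\le\psi(p^*w)\qquad\text{for all }w\in\mathcal O(L).$$
This says precisely that $f$ and $p$ assemble into a map $T\sqcup_\psi Y\to L$. Let $N\in\mathrm{Sh}(K)_{\le n}$ be the inverse image of $j_*M$.

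*Step 2: a map of ultrasheaves over $K$.* Let $\mathcal K\subseteq\mathfrak{pt}(K)$ be the preimage of $\mathfrak{pt}(L;\mathcal P)$. For $(f,\psi):T\to\mathcal K$, Lemma 1.5(2) shows that $T\sqcup_\psi Y\to L$ is an element of $\mathfrak{pt}(L;\mathcal P)$. It depends functorially on $(f,\psi)$. The value of $A$ on it is a triple
$$(A_f,\ M,\ A_f\to\tilde\psi^*j_*M).$$
The third components are compatible with inverse images, so they define a map $\alpha:\pi^*A\to\mathsf{ev}N$ in $\mathfrak{sh}(\mathcal K)$.

*Step 3: transposition.* For $T\to\mathfrak{pt}(L;\mathcal P)$, put $K_T=K\times_LT$, with projection $\pi_T$ to $T$. The pullback of $\mathcal K$ to $T$ is $\mathfrak{pt}(K_T)$.

The points of $K_T$ are separating. In the Boolean case this is (F3). In the discrete case, $T$ is spatial and $S$ is locally compact, so $T\times S$ is spatial [Joh, II.2.13], and so is its closed sublocale $K_T$. By Lemmas 2.6(2) and 2.5(1), the functor
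$$\lim_T\mathrm{Sh}(K_T)_{\le n}\longrightarrow\lim_T\mathfrak{sh}(K_T)_{\le n}\simeq\mathfrak{sh}(\mathcal K)_{\le n}$$
is therefore fully faithful. Hence $\alpha$ comes from a compatible family of maps of sheaves $\pi_T^*A_T\to N|_{K_T}$.

By (F5), the functors $\pi_{T*}$ commute with inverse images, and $\pi_{T*}(N|_{K_T})\simeq(\pi_*N)|_T$. Transposing the family gives a map of ultrasheaves
$$\beta:A\longrightarrow\mathsf{ev}(\pi_*N).$$

*Step 4: $\beta$ is $(n-1)$-truncated.* Consider $\delta=(p,\mathrm{id}_B):Y\to K$. The corresponding map $Y\sqcup_{\mathrm{id}}Y\to L$ factors through the projection to $Y$ given on opens by $b\mapsto(b,b)$. So the value of $A$ on it is the inverse image of $M$, whose gluing map is an equivalence. That is, $\alpha_\delta:M\to\delta^*N$ is an equivalence.

By construction, $\alpha_\delta$ factors through $\beta_p:M\to p^*\pi_*N$. Thus $\beta_p$ has a retraction. A section of an $n$-truncated map is a pullback of its diagonal, so $\beta_p$ is $(n-1)$-truncated.

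Finally, every stratum of every $T\to\mathfrak{pt}(L;\mathcal P)$ factors through $p$, and the strata are jointly conservative. So every component of $\beta$ is $(n-1)$-truncated. ∎

## 4. Representation by locales

This section does not use the induction hypothesis.

**4.1. Definition.** A full subcategory $\mathbb L$ of the ∞-category of locales over $\mathcal X$ is *admissible* if:

1. it is closed under opens and small coproducts;
2. a locale over $\mathcal X$ lies in $\mathbb L$ whenever some open and its closed complement do;
3. it contains a separating object.

**4.2. Theorem.** *If $\mathbb L$ is admissible, then for every $n$ the functor*
$$\mathsf{ev}:\mathcal X_{\le n}\longrightarrow\mathcal V:=\lim_{L\in\mathbb L}\mathrm{Sh}(L)_{\le n}$$
*is an equivalence.*

We first express an inverse image functor through a net of étale neighbourhoods. This is a variant of the enumerations of models in [BM].

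Let $D$ be a small poset with finite meets. Presheaves on $D$ form the ∞-topos of a locale $\tilde D$ [HTT, §6.4.5]. A map $\lambda:L\to\tilde D$ is a family of opens $(L^\gamma)_{\gamma\in D}$ preserving finite meets. We have $\lambda_*N=(\gamma\mapsto N(L^\gamma))$, and $\lambda^*P$ is the sheafification of $v\mapsto\operatorname{colim}_{v\le L^\gamma}P(\gamma)$.

**4.3. Lemma.** *Let $K$ be a locale and $x:K\to\mathcal X$. There exist such a poset $D$, a map $\xi:K\to\tilde D$, a functor $E:D\to\mathcal X$, and sections $e_\gamma\in\Gamma(K^\gamma,E_\gamma)$ natural in $\gamma$, such that:*

1. *the counit $\xi^*\xi_*\to\mathrm{id}$ is an equivalence;*
2. *for every $F\in\mathcal X$, the maps $\mathrm{Map}(E_\gamma,F)\to\Gamma(K^\gamma,F)$ given by $e_\gamma$ transpose to an equivalence $\xi^*\mathrm{Map}(E_\bullet,F)\simeq x^*F$.*

*Proof.* Choose a small dense full subcategory $\mathcal C\subseteq\mathcal X$ closed under finite limits. Let $\mathcal Q$ be the comma ∞-category of triples $(v,c,e:v\to x^*c)$ with $v\in\mathcal O(K)$ and $c\in\mathcal C$. It has finite limits, computed componentwise. Write $\mathcal Q_v$ and $\mathcal Q_{\ge v}$ for the full subcategories where the first component is $v$, respectively contains $v$.

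The functor sending a presheaf $P$ on $\mathcal C$ to the sheafification of $v\mapsto\operatorname{colim}_{\mathcal Q_v^{\rm op}}P(c)$ preserves colimits and sends $c$ to $x^*c$. By density, it sends $\mathrm{Map}(-,F)$ to $x^*F$. The inclusion $\mathcal Q_v\subseteq\mathcal Q_{\ge v}$ has a right adjoint, so the colimit may equally be taken over $\mathcal Q_{\ge v}^{\rm op}$.

Model $\mathcal Q$ as a quasi-category. Let $D$ be the poset of its finite simplicial subsets, ordered by reverse inclusion, and let $q_\gamma=(K^\gamma,E_\gamma,e_\gamma)$ be the limit of the diagram $\gamma\to\mathcal Q$. The map $\gamma\mapsto K^\gamma$ preserves finite meets and is surjective. Among the $\gamma$ with $v\le K^\gamma$, those with $K^\gamma=v$ are therefore coinitial. This gives (1).

The poset $D_v=\{\gamma:v\le K^\gamma\}$ consists of the finite simplicial subsets of $\mathcal Q_{\ge v}$. A simplicial set is the directed union of its finite subsets, so in $\mathrm{Pro}(\mathcal Q)$ we have
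$$\lim_{\gamma\in D_v}q_\gamma\simeq\lim_{q\in\mathcal Q_{\ge v}}q.$$
Both index categories are cofiltered. For $q'\in\mathcal Q_{\ge v}$ it follows that
$$\operatorname*{colim}_{\gamma\in D_v^{\rm op}}\mathrm{Map}(q_\gamma,q')\simeq\operatorname*{colim}_{q\in\mathcal Q_{\ge v}^{\rm op}}\mathrm{Map}(q,q')\simeq *.$$
So $D_v\to\mathcal Q_{\ge v}$ is coinitial, which gives (2). ∎

From now on, $\mathbb I$ denotes a small full subcategory of $\mathbb L$ closed under opens. Put $\mathcal V_{\mathbb I}=\lim_{L\in\mathbb I}\mathrm{Sh}(L)_{\le n}$. Evaluation $\mathcal X_{\le n}\to\mathcal V_{\mathbb I}$ has the right adjoint
$$R_{\mathbb I}A=\lim_{f\in\mathbb I}f_*A_f.$$
We write $\varepsilon_x:x^*R_{\mathbb I}A\to A_x$ for the components of the counit.

**4.4. Lemma.** *Let $x:K\to\mathcal X$ belong to $\mathbb I$. There is $\mathbb I'\supseteq\mathbb I$ such that every $A\in\mathcal V$ admits a map $s:A_x\to x^*R_{\mathbb I}A$ with the following properties:*

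1. *the composite $x^*R_{\mathbb I'}A\xrightarrow{\varepsilon_x}A_x\xrightarrow{s}x^*R_{\mathbb I}A$ is the restriction map;*
2. *the composite $A_x\xrightarrow{s}x^*R_{\mathbb I}A\xrightarrow{\varepsilon_x}A_x$ is an equivalence.*

*Proof.* Take $(D,\xi,E,e)$ from Lemma 4.3.

*Step 1: a formula for $R_{\mathbb I}$.* Let $\mathbb J$ be the comma ∞-category of triples $j=(\gamma_j,L_j,t_j)$, with $\gamma_j\in D$, $L_j\in\mathbb I$ and $t_j\in\Gamma(L_j,E_{\gamma_j})$. A morphism $j'\to j$ consists of an inequality $\gamma_{j'}\le\gamma_j$, a map $L_{j'}\to L_j$, and a path between the two resulting sections of $E_{\gamma_j}$.

The projection $\mathbb J\to D$ is a cocartesian fibration. Let $\mathbb J_\gamma$ be its fibre, and let $\mathbb J^\gamma$ be the full subcategory where $\gamma_j\le\gamma$. Evaluation at the sections $t_j$ gives a map, natural in $\gamma$,
$$\mathrm{Map}(E_\gamma,R_{\mathbb I}A)=\lim_{f\in\mathbb I}\mathrm{Map}(f^*E_\gamma,A_f)\longrightarrow\lim_{j\in\mathbb J^\gamma}\Gamma(L_j,A).\tag{$*$}$$

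This map is an equivalence. Indeed, $\mathbb J_\gamma\subseteq\mathbb J^\gamma$ has a left adjoint, so the target is the limit over $\mathbb J_\gamma$. That limit is the space of maps $\Gamma(-,E_\gamma)\to\Gamma(-,A)$ of sheaves on $\mathbb I$. This space is the limit over $f\in\mathbb I$ of the corresponding spaces for $\mathbb I_{/f}$, and these are $\mathrm{Map}(f^*E_\gamma,A_f)$ by Lemma 2.4.

*Step 2: a simplicial locale.* Model $\mathbb J$ as a quasi-category over $D$, and form the Bousfield–Kan simplicial object
$$L_k=\coprod_{\sigma:\Delta^k\to\mathbb J}L_{\sigma(0)}\in\mathbb L.$$
The simplices of $\mathbb J^\gamma$ define opens $L_k^\gamma\subseteq L_k$, which are stable under the simplicial operators. A simplex lies in $\mathbb J^\gamma$ exactly when its last vertex does. So $\gamma\mapsto L_k^\gamma$ preserves finite meets and defines $\lambda_k:L_k\to\tilde D$.

Put $Z_k=\mathrm{Gl}(\xi^*\lambda_{k*})$. By Lemma 1.2, $Z_\bullet$ is a simplicial locale with open part $L_\bullet$ and constant closed part $K$. For $F\in\mathcal X$, the sections $t_j$ give natural maps
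$$\theta_\bullet:\ x^*F\simeq\xi^*\mathrm{Map}(E_\bullet,F)\longrightarrow\xi^*\lambda_{\bullet*}(F|_{L_\bullet}).$$
By (F4), these make $Z_\bullet$ a simplicial locale over $\mathcal X$. Each $Z_k$ lies in $\mathbb L$ by admissibility. Let $\mathbb I'$ be obtained from $\mathbb I$ by adding all opens of all the $Z_k$.

*Step 3: the map $s$.* Let $A\in\mathcal V_{\mathbb I'}$. Its values on $Z_\bullet$ give a cone $A_x\to\xi^*\lambda_{\bullet*}A_{L_\bullet}$. Using (F1), the Bousfield–Kan formula, $(*)$ and Lemma 4.3(2) in turn, we obtain
$$s_A:\ A_x\to\mathrm{Tot}\,\xi^*\lambda_{\bullet*}A_{L_\bullet}\simeq\xi^*\big(\gamma\mapsto\mathrm{Tot}\,\Gamma(L_\bullet^\gamma,A)\big)\simeq\xi^*\mathrm{Map}(E_\bullet,R_{\mathbb I}A)\simeq x^*R_{\mathbb I}A.$$

This map is natural in $A\in\mathcal V_{\mathbb I'}$. For $A=\mathsf{ev}F$ the cone is $\theta_\bullet$, so $s_{\mathsf{ev}F}$ is $x^*$ of the unit $F\to R_{\mathbb I}\mathsf{ev}F$. Now apply naturality to the counit $\mathsf{ev}R_{\mathbb I'}A\to A$. It shows that $s_A\varepsilon_x$ is $x^*$ of the transpose $R_{\mathbb I'}A\to R_{\mathbb I}A$ of that counit restricted to $\mathbb I$. This is (1).

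*Step 4: proof of (2).* The assignment $\gamma\mapsto(\gamma,K^\gamma,e_\gamma)$ is a section of $\mathbb J\to D$. Repeating Step 2 with $D$ in place of $\mathbb J$ gives $L'_\bullet$, $\lambda'_\bullet$ and a map $Z'_\bullet\to Z_\bullet$ in $\mathbb L$. For $G\in\mathrm{Sh}(K)_{\le n}$ we have $\mathrm{Tot}\,\Gamma({L'_\bullet}^{\gamma},G)\simeq G(K^\gamma)$. Hence
$$\mathrm{Tot}\,\xi^*\lambda'_{\bullet*}(G|_{L'_\bullet})\simeq\xi^*\xi_*G\simeq G.$$

Under $(*)$ and Lemma 4.3(2), the counit $\varepsilon_x$ is the transpose of restriction along this section. So $\varepsilon_xs_A$ is the totalization of the gluing maps of $A_{Z'_\bullet}$.

For every $G\in\mathrm{Sh}(K)$, we have natural maps
$$G\simeq\xi^*\xi_*G\longrightarrow\xi^*\lambda'_{\bullet*}(G|_{L'_\bullet}),$$
and these define projections $r_\bullet:Z'_\bullet\to K$. For $G=x^*F$ they are the maps defining $Z'_\bullet\to\mathcal X$, so that morphism is $x\circ r_\bullet$. Therefore $A_{Z'_\bullet}\simeq r_\bullet^*A_x$. Its gluing maps are the displayed ones for $G=A_x$, and they totalize to an equivalence. ∎

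*Proof of Theorem 4.2.* Say that $\mathbb I$ is *good for* $x\in\mathbb I$ if $\varepsilon_x:x^*R_{\mathbb I}A\to A_x$ is an equivalence for all $A\in\mathcal V$.

We claim that, if $x$ is separating, every $\mathbb I_0\ni x$ is contained in some $\mathbb I$ that is good for $x$. Define $\mathbb I_{m+1}=\mathbb I_m'$ by Lemma 4.4, and let $\mathbb I=\bigcup_m\mathbb I_m$. Put $F_m=R_{\mathbb I_m}A$, so that $R_{\mathbb I}A=\lim_mF_m$. Consider the tower
$$\cdots\to x^*F_{m+1}\xrightarrow{\varepsilon_x}A_x\xrightarrow{s}x^*F_m\xrightarrow{\varepsilon_x}A_x\to\cdots$$
By Lemma 4.4, one alternate subtower is $(x^*F_m)_m$ and the other consists of equivalences. So $\lim_mx^*F_m\simeq A_x$ via $\varepsilon_x$, and this limit is preserved by every functor.

It remains to show that $x^*$ preserves $\lim_mF_m$. Put $Q=x_*x^*$. The map $F_m\to\mathrm{Tot}\,Q^{\bullet+1}F_m$ is an equivalence: by (F1) and (F2) we can check this after applying $x^*$, and there the cosimplicial object splits. Each tower $(Q^{k+1}F_m)_m$ is the image of $(x^*F_m)_m$ under a functor, so $x^*$ preserves its limit. Since $x^*$ also commutes with the totalization, it preserves $\lim_mF_m$. This proves the claim.

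Now fix a separating $p\in\mathbb L$. Applying the claim to $x=p\sqcup y$, we see that for any $y\in\mathbb L$ there are arbitrarily large $\mathbb I$ that are good for both $p$ and $y$.

If $\mathbb I\subseteq\mathbb I'$ are both good for $p$, then $R_{\mathbb I'}A\to R_{\mathbb I}A$ is an equivalence by (F2). So the large limit $RA=\lim_{\mathbb I}R_{\mathbb I}A$ exists, defines a right adjoint to $\mathsf{ev}$, and agrees with $R_{\mathbb I}A$ whenever $\mathbb I$ is good for $p$. Its counit is thus an equivalence at every $y$. As $\mathsf{ev}$ is conservative, the unit is an equivalence too. ∎

## 5. The reconstruction theorem

For a class of points $\mathcal P$, let $\mathcal X_{\mathcal P}$ be the subtopos obtained by inverting those monomorphisms that every point of $\mathcal P$ inverts. It equals $\mathcal X$ exactly when $\mathcal P$ is separating.

**5.1. Theorem.** *For every ∞-topos $\mathcal X$ and every class of points $\mathcal P$, evaluation induces an equivalence*
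$$\widehat{\mathcal X_{\mathcal P}}\simeq\mathfrak{sh}(\mathcal X;\mathcal P).$$

*Proof.* We first prove R($n$) by induction. The statement R($-2$) is trivial. Assume R($n-1$) and let $\mathcal P$ be separating.

Let $\mathbb L$ consist of the locales $f:L\to\mathcal X$ such that the points of $L$ are separating and $f$ sends all of them into $\mathcal P$. A point of a coproduct or of a gluing decomposes into points of the pieces, and the pieces are jointly conservative. So $\mathbb L$ is closed under coproducts and gluing. It is also closed under opens, and it contains a separating object by (F2). Thus $\mathbb L$ is admissible.

The ultrachains over $\mathfrak{pt}(\mathcal X;\mathcal P)$ form a full subcategory $\mathbb T\subseteq\mathbb L$. For $L\in\mathbb L$, the category $\mathbb T_{/L}$ consists of all objects of $\mathsf{Ch}$ over $L$. Proposition 3.1 therefore says that $L\mapsto\mathrm{Sh}(L)_{\le n}$ is right Kan extended from $\mathbb T$. Together with Theorem 4.2, this gives
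$$\mathcal X_{\le n}\simeq\lim_{L\in\mathbb L}\mathrm{Sh}(L)_{\le n}\simeq\lim_{T\in\mathbb T}\mathrm{Sh}(T)_{\le n}=\mathfrak{sh}(\mathcal X;\mathcal P)_{\le n},$$
which is R($n$).

By Lemma 1.5(3), still for $\mathcal P$ separating,
$$\mathfrak{sh}(\mathcal X;\mathcal P)\simeq\lim_T\lim_n\mathrm{Sh}(T)_{\le n}\simeq\lim_n\mathcal X_{\le n}=\widehat{\mathcal X}.$$

For general $\mathcal P$, every $T\to\mathcal X$ with strata in $\mathcal P$ factors through $\mathcal X_{\mathcal P}$, since the strata are jointly conservative. Hence $\mathfrak{pt}(\mathcal X;\mathcal P)=\mathfrak{pt}(\mathcal X_{\mathcal P};\mathcal P)$, and $\mathcal P$ is separating for $\mathcal X_{\mathcal P}$. ∎

Theorem B follows from Theorem 5.1 and (F3). Its last assertion is the case of $0$-truncated objects in the 1-localic ∞-topos associated with a Grothendieck topos.

**5.2. Corollary.** *The functor $\mathsf{ev}:\mathcal X\to\mathfrak{sh}(\mathcal X;\mathcal P)$ is an equivalence if and only if $\mathcal P$ is separating and $\mathcal X$ is Postnikov complete.*

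*Proof.* If $\mathsf{ev}$ is conservative, then $\mathcal P$ is separating. Now apply Theorem 5.1. ∎

**5.3. Example.** Let $G=\prod_{\mathbb N}\mathbb Z/2$, and let $\mathcal X$ be the ∞-topos of hypersheaves on finite continuous $G$-sets. The fibre functor is a conservative point, but $\mathcal X$ is not Postnikov complete [MV, §2.1, Example 1.30]. So the literal ∞-categorical analogue of the theorem of [Saa] is false.

No other definition of ultrasheaf on $\mathfrak{pt}(\mathcal X)$ can repair this. Indeed, Lemma 1.5(3) gives $\mathfrak{pt}(\widehat{\mathcal X})\simeq\mathfrak{pt}(\mathcal X)$ for every $\mathcal X$, in both the discrete and the Boolean case.

**5.4. Corollary.** *If $\mathcal P$ is separating, then for every ∞-topos $\mathcal X'$,*
$$\mathrm{Map}(\widehat{\mathcal X},\mathcal X')\simeq\mathrm{Map}(\mathfrak{pt}(\mathcal X;\mathcal P),\mathfrak{pt}(\mathcal X')).$$
*Hence $\mathfrak{pt}^{\mathrm{Bool}}$ is fully faithful on Postnikov complete ∞-topoi, and on $n$-topoi for each finite $n$. The same holds in the discrete case for those with enough points.*

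*Proof.* Finite limits and small colimits in $\widehat{\mathcal X}\simeq\lim_T\mathrm{Sh}(T)$ are computed componentwise. So a lex cocontinuous functor $\mathcal X'\to\widehat{\mathcal X}$ is a compatible family of such functors $\mathcal X'\to\mathrm{Sh}(T)$. This is the displayed equivalence. For $n$-topoi, note that a geometric morphism into an $n$-localic ∞-topos depends only on the truncated objects of its domain. ∎

## 6. Virtual ultra-∞-categories

We now take $\mathfrak B$ to be the discrete locales. An ultrachain is then a sober space, described by sets $T_0,\dots,T_k$ and an ultrafilter $\mu_t$ on $T_{i+1}$ for each $t\in T_i$ with $i<k$. We show that it suffices to use the ultrachains that describe composable ultra-arrows.

**6.1. Definition.** An ultrachain is *split at* $i<k$ if the ultrafilters $\mu_t$, for $t\in T_i$, have pairwise disjoint large sets. An *ultraforest* is an ultrachain that is split at every $i<k$.

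Opens of ultraforests are ultraforests, so ultraforests form a site. For unions of strata $A,B$ of an ultrachain $T$, write $\Phi_{AB}$ for direct image from $B$ to $T$ followed by restriction to $A$.

Fix $i$ and put $C=T_{<i}$, $M=T_i$ and $V=T_{>i}$. Every sheaf $N$ on $M\cup V$ is a fibre product of direct images from $M$ and $V$. So the functor gluing $M\cup V$ to $C$ is
$$\Phi(N)\simeq\Phi_{CM}N_M\times_{\Phi_{CM}\Phi_{MV}N_V}\Phi_{CV}N_V.\tag{$**$}$$

**6.2. Lemma.** *Suppose the points of $M$ have pairwise disjoint neighbourhoods in $M\cup V$. Then $\Phi_{CV}\simeq\Phi_{CM}\Phi_{MV}$. Consequently $\Phi(N)\simeq\Phi_{CM}N_M$, and $T$ is the pushout of $T_{\le i}\leftarrow T_i\to T_{\ge i}$ in ∞-topoi.*

*Proof.* Let $c\in C$, and let $\mu$ be the ultrafilter on $M$ that it determines. The traces on $V$ of the neighbourhoods of $c$ have a basis of sets $\coprod_{t\in J}W_t$, where $J\in\mu$ and $\{t\}\cup W_t$ is a neighbourhood of $t$. Products of spaces distribute over filtered colimits, so
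$$(\Phi_{CV}N_V)_c\simeq\operatorname*{colim}_{J\in\mu}\prod_{t\in J}\operatorname*{colim}_{W_t}N_V(W_t)=(\Phi_{CM}\Phi_{MV}N_V)_c.$$
By $(**)$ and (F4), we get $\mathrm{Sh}(T)\simeq\mathrm{Sh}(T_{\le i})\times_{\mathrm{Sh}(T_i)}\mathrm{Sh}(T_{\ge i})$. ∎

**6.3. Definition.** A *virtual ultra-∞-category* is a sheaf of spaces $\mathcal N$ on ultraforests that satisfies the Segal condition
$$\mathcal N(T)\simeq\mathcal N(T_{\le i})\times_{\mathcal N(T_i)}\mathcal N(T_{\ge i})$$
for all $T$ and $i$. Its *ultrasheaves* are defined as in Definition 2.3, with $T$ ranging over ultraforests.

The value on a point is the space of objects, and the value on $\{*\}\sqcup_\mu S$ is the space of ultra-arrows of type $\mu$. Composition is restriction from $T_0\cup T_1\cup T_2$ to the subspace $T_0\cup T_2$. Identities and reindexing come from continuous maps. By Lemma 6.2, the restriction of $\mathfrak{pt}(\mathcal X;\mathcal P)$ to ultraforests is a virtual ultra-∞-category.

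**6.4. Proposition.** *For every discrete ultrachain $T$, we have $\mathrm{Sh}(T)\simeq\lim_{P\to T}\mathrm{Sh}(P)$, where $P$ ranges over ultraforests.*

*Proof.* We use induction on the number of strata, and then on the number of indices at which $T$ is not split. The claim is trivial for an ultraforest.

Suppose $T$ is not split at $i$. Let $T'$ be obtained by replacing $V$ with $V'=M\times V$, where each $t\in M$ is attached to its own copy $\{t\}\times V$. Then $T'$ is split at $i$, and wherever $T$ is split. Let $q:T'\to T$ be the projection.

The subspaces $T^\circ=T\setminus M$ and $T'^\circ=T'\setminus M$ are ultrachains with fewer strata. By the induction hypothesis, it suffices to show that the square
$$\begin{array}{ccc}T'^\circ&\hookrightarrow&T'\\ \downarrow&&\downarrow\\ T^\circ&\hookrightarrow&T\end{array}$$
is a pushout both in ∞-topoi and in sheaves on ultraforests.

*In ∞-topoi.* The map $q$ identifies each open $\{t\}\cup(\{t\}\times V)$ with the open $\{t\}\cup V$. So $\Phi_{MV}\simeq\Phi_{MV'}q^*$, and hence
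$$\mathrm{Sh}(M\cup V)\simeq\mathrm{Sh}(M\cup V')\times_{\mathrm{Sh}(V')}\mathrm{Sh}(V).$$
Lemma 6.2 applies to $T'$. Writing $\Phi'$ for the functor gluing $M\cup V'$ to $C$, it turns $(**)$ into
$$\Phi(N)\simeq\Phi'(q^*N)\times_{\Phi_{CV'}q^*N_V}\Phi_{CV}N_V.$$
By (F4), it follows that $\mathrm{Sh}(T)\simeq\mathrm{Sh}(T')\times_{\mathrm{Sh}(T'^\circ)}\mathrm{Sh}(T^\circ)$.

*In sheaves on ultraforests.* The four sheaves are set-valued and the top map is a monomorphism, so it suffices to check on germs. Consider the germ of a map $g:P\to T$ at a point of an ultraforest. After shrinking $P$, we may assume that it is a tree rooted at that point, and that $g(P_r)\subseteq T_{a(r)}$ for a monotone function $a$.

If $a$ omits $i$, then the germ factors through $T^\circ$, and all its lifts to $T'$ factor through $T'^\circ$.

Otherwise the germ does not factor through $T^\circ$. Let $r$ be the last index with $a(r)=i$. Lift $g$ by sending each point $z$ of a level later than $r$ to $(g(z_r),g(z))$, where $z_r$ is its ancestor in $P_r$. This lift is continuous. It is the only lift as a germ, because any lift sends a neighbourhood of $z_r$ into the open $\{g(z_r)\}\cup(\{g(z_r)\}\times V)$. So the square of germs is a pushout. ∎

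*Proof of Theorem A.* By Proposition 6.4, $\mathrm{Sh}(-)$ on discrete ultrachains is right Kan extended from ultraforests. So Definitions 2.3 and 6.3 give the same ultrasheaves on $\mathfrak{pt}(\mathcal X)$, and Theorem 5.1 applies. ∎

**6.5. Remark.** Let $\mathcal E$ be a 1-topos. Evaluating a $0$-truncated ultrasheaf on ultraforests with at most three strata gives a functor of virtual ultracategories $\mathfrak{pt}(\mathcal E)\to\mathsf{Set}$ in the sense of [Saa].

Conversely, [Saa, Proposition 5.4] identifies the sheaves of sets on a topological space with the ultrasheaves on its points. So such a functor restricts along each $T\to\mathcal E$ to a sheaf on $T$, naturally in $T$, and the two constructions are inverse. The $0$-truncated part of Theorem 5.1 in the discrete case is therefore [Saa, Theorem 8.3].

## 7. Conclusion

Points and ultra-arrows determine exactly the Postnikov completion of an ∞-topos with enough points. Boolean-valued points and ultra-arrows do the same for every ∞-topos. We leave three questions open.

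1. Which virtual ultra-∞-categories have the form $\mathfrak{pt}(\mathcal X)$? At the level of sets, the virtual ultracategories arising from classes of points are characterized in [SY].
2. Is there a Boolean analogue of Proposition 6.4? It would give a Segal-type axiomatization of the structure used in Theorem B.
3. Does some natural class of test locales of infinite height recover the hypercompletion instead of the Postnikov completion?

## References

- **[AB]** M. Anel, R. Barton, *Choice axioms and Postnikov completeness*, arXiv:2403.19772.
- **[Bar]** M. Barr, *Relational algebras*, Lecture Notes in Math. 137 (1970).
- **[BM]** C. Butz, I. Moerdijk, *Representing topoi by topological groupoids*, J. Pure Appl. Algebra 130 (1998).
- **[GMT]** S. van Gool, J. Marquès, U. Tarantino, *Toposes with enough points as categories of étale spaces*, arXiv:2508.09604.
- **[HA]** J. Lurie, *Higher Algebra*, 2017.
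- **[Hai]** P. Haine, *Descent for sheaves on compact Hausdorff spaces*, arXiv:2210.00186.
- **[Ham]** A. Hamad, *Generalised ultracategories and conceptual completeness of geometric logic*, arXiv:2507.07922.
- **[HTT]** J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
- **[Joh]** P. Johnstone, *Stone Spaces*, Cambridge University Press, 1982.
- **[JT]** A. Joyal, M. Tierney, *An extension of the Galois theory of Grothendieck*, Mem. Amer. Math. Soc. 309 (1984).
- **[Lur]** J. Lurie, *Ultracategories*, preprint, 2018.
- **[Mak]** M. Makkai, *Stone duality for first order logic*, Adv. Math. 65 (1987).
- **[Man]** R. Mansfield, *The theory of Boolean ultrapowers*, Ann. Math. Logic 2 (1971).
- **[MV]** F. Morel, V. Voevodsky, *$\mathbb A^1$-homotopy theory of schemes*, Publ. Math. IHÉS 90 (1999).
- **[MY]** C. Mair, L. Ye, *Conceptual completeness and exodromy*, arXiv:2612.03942.
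- **[Saa]** G. Saadia, *Extending conceptual completeness via virtual ultracategories*, arXiv:2506.23935.
- **[SAG]** J. Lurie, *Spectral Algebraic Geometry*, 2018.
- **[ST]** G. Saadia, U. Tarantino, *Categorified convergence: dropping the 'ultra' from 'virtual ultracategories'*, arXiv:2611.08124.
- **[SY]** G. Saadia, E. Yuksel, *Geometric morphisms of virtual ultracategories*, arXiv:2609.31445.
- **[Yuk]** E. Yuksel, *Locales are dense in toposes*, talk at CT2025, Brno.
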